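\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal{A}} \newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}} \newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}} \newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}} \newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}} \newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}} \newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}} \newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}} \newcommand{\cW}{\mathcal{W}}
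\newcommand{\tA}{\widetilde{\cA}} \newcommand{\tH}{\widetilde{\cH}}
\newcommand{\tQ}{\widetilde{\cQ}} \newcommand{\ML}{\cM_{\mathcal L}}
\newcommand{\bu}{\bm{u}} \newcommand{\bv}{\bm{v}} \newcommand{\bw}{\bm{w}}
\newcommand{\bB}{\bm{B}} \newcommand{\bC}{\bm{C}} \newcommand{\bE}{\bm{E}}
\newcommand{\bF}{\bm{F}} \newcommand{\be}{\bm{e}} \newcommand{\bg}{\bm{g}}
\newcommand{\bi}{\bm{i}} \newcommand{\bV}{\bm{V}}

\begin{document}

\title[MHD preconditioners without a time step restriction]
{Robust Preconditioners for Incompressible MHD Models without a Time Step Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the linear systems of the structure-preserving discretization of incompressible magnetohydrodynamics (MHD). Ma, Hu, Hu and Xu gave preconditioners for them that are provably robust in all parameters except the fluid Reynolds number, if the time step is small and convection is explicit. We remove these limitations. For their scheme, we prove well-posedness for every time step with a condition number below $2.62$. This gives block diagonal and block triangular preconditioners with absolute constants, in which the velocity and the electric field form one block. Allowing also implicit convection, we then construct a decoupled preconditioner with which GMRES converges at the rate $1/2$ for all parameter values. It uses $O(1+\Lambda)$ matrix-vector products and inexact single-field solves, where $\Lambda$ is an explicit measure of the coupling and is less than $1$ in the range covered before. A matching lower bound on the number of products holds for all robust preconditioners that depend polynomially on the linearization point. All iterates have an exactly divergence-free magnetic field.
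\end{abstract}

\maketitle

\section{Introduction}

A conducting fluid that moves through a magnetic field carries a current, and this current acts back on both the flow and the field. Incompressible magnetohydrodynamics (MHD) describes this feedback in liquid metals and in some plasmas. On a bounded Lipschitz polyhedron $\Omega\subset\mathbb R^3$, the equations are
\begin{equation}\label{eq:mhd}
\begin{cases}
\partial_t\bu+(\bu\cdot\nabla)\bu-Re^{-1}\Delta\bu-s\,\bm j\times\bB+\nabla p=\bm f,\qquad \dv\bu=0,\\
\partial_t\bB+\curl\bE=\bm 0,\qquad
\bm j=Rm^{-1}\curl\mu_r^{-1}\bB=\sigma_r(\bE+\bu\times\bB),
\end{cases}
\end{equation}
with $\bu=\bm 0$, $\bm n\cdot\bB=0$ and $\bm n\times\bE=\bm 0$ on $\partial\Omega$. The unknowns are the velocity $\bu$, the pressure $p$, the magnetic and electric fields $\bB$ and $\bE$, and the current density $\bm j$. The constants $Re$, $Rm$ and $s$ are the two Reynolds numbers and the coupling number. The functions $\sigma_r$ and $\mu_r$ are the relative conductivity and permeability. We use the finite element method of Hu, Ma and Xu \cite{HMX}, in which $\dv\bB=0$ holds exactly. Each linearized step, of size $k$, requires the solution of an indefinite system that depends on a known magnetic field $\bB^-$.

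The closest work to ours is that of Ma, Hu, Hu and Xu \cite{MHHX}. Using the frameworks of \cite{LW,MW}, they construct norm-equivalent and field-of-values- (FOV-) equivalent preconditioners for this system. Their main results \cite[Theorems 3.1, 4.5 and 4.6]{MHHX} assume that
\begin{equation}\label{eq:k0}
k\le k_0:=\frac1{8s}\|\sqrt{\sigma_r}\bB^-\|_\infty^{-2}.
\end{equation}
Their constants are uniform in the mesh size $h$ and in $k$, $Rm$, $s$, $\sigma_r$, $\mu_r$, but may depend on $Re$. Convection is explicit, and the inexact triangular preconditioner needs a velocity solver with contraction number $\rho<0.289$. Condition \eqref{eq:k0} is restrictive: the cavity computations of \cite{MHHX} use $k=10^{-2}$ in cases where $k_0<10^{-3}$.

Several groups have since designed solvers for stronger coupling. Schur complement approximations are developed in \cite{PSCEP,WGS}. Laakmann, Farrell and Mitchell \cite{LFM} give an augmented Lagrangian preconditioner for the $\bB$--$\bE$ formulation and demonstrate its robustness at high Reynolds and coupling numbers by experiment. For inductionless models, Li, Ni and Zheng \cite{LNZ} carry out an FOV analysis, and Song, Li and Zhang \cite{SLZ} treat two-phase flows. Zhang and Chen \cite{ZC} also study uniformly robust MHD preconditioners; to our knowledge these concern other discretizations, but we have not been able to consult the text. Hu, Qiu and Shi \cite{HQS} analyze the stationary $\bB$--$\bE$ scheme with a norm containing $\|\bE+\bu\times\bB^-\|$, an idea that we borrow. For general nonsymmetric saddle point problems, the recent GMRES analysis of Chen and Greif \cite{CG} requires a small skew-symmetric part. We know of no parameter-uniform theory for the scheme of \cite{MHHX} that dispenses with \eqref{eq:k0}, and of no lower bounds for it.

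In this paper, we remove \eqref{eq:k0} in two ways. The first treats $(\bu,\bE)$ as one symmetric positive definite (SPD) block. For the scheme of \cite{MHHX}, this gives a condition number below $2.62$ for every time step and all parameters, including $Re$ (Theorem \ref{thm:wp}). It also gives a triangular preconditioner with FOV constants $(1-\rho)/12$ and $4$ for every $\rho<1$ (Theorem \ref{thm:tri}).

The coupled block is harder to invert than the blocks of \cite{MHHX}. Our main result, Theorem \ref{thm:main}, avoids it and also allows implicit convection by a field $\bw$. Let $\bar B\ge\|\sqrt{\sigma_r}\bB^-\|_\infty$ and $\bar w\ge\|\bw\|_\infty$ be given bounds, and put
\begin{equation}\label{eq:Lambda}
\tau=(k^{-1}+Re^{-1})^{-1},\qquad
\Lambda=\sqrt\tau\,\big(\sqrt s\,\bar B+\sqrt{Re}\,\bar w\big).
\end{equation}
We construct a preconditioner with FOV constants $1/2$ and $3/2$. It uses $O(1+\Lambda)$ matrix-vector products and calls to arbitrary spectrally equivalent solvers for single-field operators, which involve neither $\bB^-$ nor $\bw$. For explicit convection one may take $\Lambda^2\le k/(8k_0)$. Thus the cost is $O(1)$ under \eqref{eq:k0}, as in \cite{MHHX}, and is $O(\sqrt{k/k_0})$ beyond it.

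Two lower bounds complement these results. No block diagonal preconditioner that separates the fluid from the electromagnetic variables is robust for all time steps (Theorem \ref{thm:nodiag}). Among preconditioners that depend polynomially on $(\bw,\bB^-)$, the order $\Lambda$ is optimal on fine meshes, for every choice of the parameters (Theorem \ref{thm:lower}).

We fix notation in \S\ref{sec:model} and prove well-posedness in \S\ref{sec:fem}. The preconditioners are analyzed in \S\ref{sec:pc}, and the lower bounds are proved in \S\ref{sec:lower}.

\section{Magnetohydrodynamics model}\label{sec:model}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$ for duality pairings. For an SPD operator $\cN$, we set $\|x\|_{\cN}^2=\langle\cN x,x\rangle$. The fields $\bu$, $p$, $\bB$, $\bE$ belong to $H_0^1(\Omega)^3$, $L_0^2(\Omega)$, $H_0(\dv;\Omega)$ and $H_0(\curl;\Omega)$. For $\bv\in H^1_0(\Omega)^3$ we have
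\begin{equation}\label{eq:poincare}
\|\dv\bv\|\le\|\nabla\bv\|,\qquad \|\bv\|\le C_P\|\nabla\bv\|,
\end{equation}
and we put $C_\Omega=(1+C_P^2)^{1/2}$. Convection is represented by the skew-symmetric form
\[
d(\bw,\bu,\bv)=\tfrac12\big[(\bw\cdot\nabla\bu,\bv)-(\bw\cdot\nabla\bv,\bu)\big].
\]

The numbers $k$, $Re$, $Rm$, $s$ are positive and otherwise arbitrary, and $\alpha=s/Rm$. The functions $\sigma_r$ and $\mu_r$ lie between positive constants, which enter none of our estimates. The subscripts $1,\dots,5$ on norms always refer to the inner products
\begin{align*}
(\bu,\bv)_1&=k^{-1}(\bu,\bv)+Re^{-1}(\nabla\bu,\nabla\bv)+k^{-1}(\dv\bu,\dv\bv),\\
(p,q)_2&=\tau(p,q),\\
(\bB,\bC)_3&=k^{-1}\alpha(\mu_r^{-1}\bB,\bC),\\
(\bE,\bF)_4&=s(\sigma_r\bE,\bF)+k\alpha(\mu_r^{-1}\curl\bE,\curl\bF),\\
(\be,\bg)_5&=s(\sigma_r\be,\bg).
\end{align*}
In particular, $\|\bE\|_4^2=\|\bE\|_5^2+\|k\curl\bE\|_3^2$.

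\section{Finite element discretization for the MHD system}\label{sec:fem}

We first recall the scheme. We then prove two stability estimates, one for each way of removing \eqref{eq:k0}.

\subsection{Full discretization scheme}

On a tetrahedral mesh, let $\bV_h\times Q_h\subset H_0^1(\Omega)^3\times L_0^2(\Omega)$ be a Stokes pair such that, for some $\beta\in(0,1]$ independent of $h$,
\begin{equation}\label{eq:infsup}
\sup_{\bv\in\bV_h}\frac{(\dv\bv,q)}{\|\nabla\bv\|}\ge\beta\|q\|,\qquad\forall q\in Q_h .
\end{equation}
Let $\bV_h^d\subset H_0(\dv;\Omega)$ and $\bV_h^c\subset H_0(\curl;\Omega)$ be Raviart--Thomas and N\'ed\'elec spaces with $\curl\bV_h^c\subset\bV_h^d$. We denote elements of $X_h=\bV_h\times Q_h\times\bV_h^d\times\bV_h^c$ by $x=(\bu,p,\bB,\bE)$ and $y=(\bv,q,\bC,\bF)$.

\textbf{Picard linearization.} Given $\bw\in\bV_h$, $\bB^-\in\bV_h^d$ and $f\in X_h^*$, find $x\in X_h$ with $\cA x=f$, where
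\begin{equation}\label{eq:A}
\begin{aligned}
\langle\cA x,y\rangle={}&(\bu,\bv)_1+d(\bw,\bu,\bv)+(\bE+\bu\times\bB^-,\bF+\bv\times\bB^-)_5\\
&-(p,\dv\bv)+(\dv\bu,q)+(\bB+k\curl\bE,\bC)_3-(\bB,k\curl\bF)_3 .
\end{aligned}
\end{equation}
This is a backward Euler step for \eqref{eq:mhd}. If $\bw=\bm0$ and convection is included in $f$, it is the symmetric Picard scheme of \cite{MHHX}. In that case, changing the signs of the equations tested with $q$ and $\bC$ gives a symmetric operator $\cA_s$. If $\bw$ is the previous velocity, convection is linearly implicit.

With $\Lambda$ as in \eqref{eq:Lambda}, we use throughout the abbreviations
\[
L=1+C_\Omega\Lambda,\qquad \zeta=\beta/C_\Omega\le1 .
\]
We write $\cH_1,\dots,\cH_4$ for the SPD operators of $(\cdot,\cdot)_1,\dots,(\cdot,\cdot)_4$ on the four factors of $X_h$.

\subsection{Well-posedness}

Consider first $\bw=\bm0$, and group the unknowns as $x=(\xi,p,\bB)$ with $\xi=(\bu,\bE)$. Define an SPD operator $\cG$ and two further operators by
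\[
\|\xi\|_{\cG}^2=\|\bu\|_1^2+\|\bE+\bu\times\bB^-\|_5^2,\qquad
\cB\xi=(\dv\bu,\cdot)\in Q_h^*,\qquad \cC\xi=k\curl\bE\in\bV_h^d .
\]
Then
\begin{equation}\label{eq:Ablock}
\cA=\begin{pmatrix}\cG&-\cB^*&-\cC^*\cH_3\\ \cB&0&0\\ \cH_3\cC&0&\cH_3\end{pmatrix}.
\end{equation}
Let $\cW$ be any SPD operator on $Q_h$ such that
\begin{equation}\label{eq:W}
\|q\|_{\cW}^2\le\frac{\zeta^2}{2L^2}\|q\|_2^2,\qquad\forall q\in Q_h,
\end{equation}
and put
\[
\cK=\cG+\cB^*\cW^{-1}\cB+\cC^*\cH_3\cC,\qquad \cH=\diag(\cK,\cW,\cH_3).
\]
This is a norm of augmented Lagrangian type; compare \cite{BO,Zu}. The augmentation changes only the norm, and the scheme stays the same. If the pressure is discontinuous and $\cW$ is a multiple of its mass operator, then $\cK$ is assembled element by element.

\begin{theorem}\label{thm:wp}
Let $\bw=\bm0$ and $\varphi=(1+\sqrt5)/2$. For all $k$, $h$, $Re$, $Rm$, $s$, $\sigma_r$, $\mu_r$ and $\bB^-$, the spectrum of $\cH^{-1}\cA_s$ lies in $[-\varphi,-2/3]\cup[\varphi^{-1},1]$. Consequently,
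\[
\varphi^{-1}\|x\|_{\cH}\le\|\cA x\|_{\cH^{-1}}\le\varphi\|x\|_{\cH},\qquad\forall x\in X_h .
\]
\end{theorem}

We prepare the proof with two lemmas. The first bounds the individual terms of \eqref{eq:A}, and the second lifts pressures to velocities.

\begin{lemma}\label{lem:basic}
For all $q\in Q_h$ and $\bu,\bv\in\bV_h$,
\begin{gather}
\zeta\|q\|_2\le\sup_{\bv'\in\bV_h}\frac{(\dv\bv',q)}{\|\bv'\|_1}\le\|q\|_2,\label{eq:b}\\
\|\bv\times\bB^-\|_5\le C_\Omega\sqrt{\tau s}\,\bar B\,\|\bv\|_1,\qquad
|d(\bw,\bu,\bv)|\le C_\Omega\sqrt{\tau Re}\,\bar w\,\|\bu\|_1\|\bv\|_1.\label{eq:c}
\end{gather}
\end{lemma}

\begin{proof}
Since $\tau^{-1}=k^{-1}+Re^{-1}$, the inequalities \eqref{eq:poincare} give
\begin{equation}\label{eq:tau}
\|\dv\bv\|^2\le\tau\|\bv\|_1^2\le C_\Omega^2\|\nabla\bv\|^2,\qquad
\|\bv\|^2\le C_\Omega^2\tau\|\bv\|_1^2 .
\end{equation}
The first chain and \eqref{eq:infsup} imply \eqref{eq:b}. The last inequality, together with $\|\nabla\bv\|\le\sqrt{Re}\,\|\bv\|_1$ and H\"older's inequality, implies \eqref{eq:c}.
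\end{proof}

\begin{lemma}\label{lem:lift}
For every $p\in Q_h$ there is $\eta\in\bV_h\times\bV_h^c$ with $\cB\eta=\cW p$, $\cC\eta=0$ and $\|\eta\|_{\cG}^2\le\frac12\|p\|_{\cW}^2$. In particular, $\|\cB^*p\|_{\cK^{-1}}^2\ge\frac23\|p\|_{\cW}^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:b} and \eqref{eq:W}, there is $\bv\in\bV_h$ such that $(\dv\bv,\cdot)=\cW p$ and
\[
\|\bv\|_1\le\zeta^{-1}\|\cW p\|_{\cH_2^{-1}}\le(\sqrt2L)^{-1}\|p\|_{\cW}.
\]
Take $\eta=(\bv,\bm0)$. Then $\|\eta\|_{\cG}\le L\|\bv\|_1$ by \eqref{eq:c}. The last claim follows from $\langle\cB^*p,\eta\rangle=\|p\|_{\cW}^2$ and $\|\eta\|_{\cK}^2\le\frac32\|p\|_{\cW}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Let $\cA_sx=\lambda\cH x$ with $x\ne0$. Then $\lambda$ is real, and we may assume $\lambda\neq-1$. The third row gives $\bB=-\cC\xi/(1+\lambda)$, and the other two rows become
\begin{equation}\label{eq:eig}
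\cG_\lambda\xi=\cB^*p,\qquad \cB\xi=-\lambda\cW p,
\end{equation}
where
\[
\cG_\lambda=(1-\lambda)\cG-\lambda\cB^*\cW^{-1}\cB+\frac{1-\lambda-\lambda^2}{1+\lambda}\,\cC^*\cH_3\cC .
\]
If $\lambda\ne0$, then $\xi\ne0$, and elimination of $p$ yields
\[
(1-\lambda)\|\xi\|_{\cG}^2+\frac{1-\lambda^2}{\lambda}\|\cB\xi\|_{\cW^{-1}}^2
+\frac{1-\lambda-\lambda^2}{1+\lambda}\|\cC\xi\|_3^2=0 .
\]
The three coefficients are all positive if $\lambda<-\varphi$ or $0<\lambda<\varphi^{-1}$, and all negative if $\lambda>1$. These ranges are therefore excluded.

Now let $\lambda=-t$ with $0\le t<1$. Then $\cG_\lambda$ is SPD, so $p\ne0$. With $\eta$ from Lemma \ref{lem:lift}, equations \eqref{eq:eig} give
\[
t\|p\|_{\cW}^2=\|\cB^*p\|_{\cG_\lambda^{-1}}^2
\ge\frac{\langle\cB^*p,\eta\rangle^2}{\|\eta\|_{\cG_\lambda}^2}
\ge\frac{\|p\|_{\cW}^2}{(1+t)/2+t}.
\]
Hence $t(1+3t)\ge2$, that is, $t\ge2/3$. The norm estimate follows because $2/3>\varphi^{-1}$ and $\|\cA x\|_{\cH^{-1}}=\|\cA_sx\|_{\cH^{-1}}$.
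\end{proof}

To decouple the fields, we pass to an auxiliary problem, in which $\bw$ is arbitrary and $\be=\bE+\bu\times\bB^-$ is a separate unknown. The current $\sigma_r\be$ is also an unknown in the discretizations of \cite{HuXu,LNZ}. Here it is used only inside the preconditioner.

Let $\bm J_h$ be a space of discontinuous piecewise polynomial fields that contains $\bV_h^c$ and all products $\bv\times\bC$ with $\bv\in\bV_h$, $\bC\in\bV_h^d$. The operator $\cH_5$ of $(\cdot,\cdot)_5$ on $\bm J_h$ can be inverted element by element. We split $\tilde x=(x,\be)$ and $\tilde y=(y,\bg)$ in $X_h\times\bm J_h$ into
\[
z=(\bu,\bB,\be),\quad \pi=(p,\bE)\qquad\text{and}\qquad z'=(\bv,\bC,\bg),\quad\pi'=(q,\bF).
\]
We then define
\begin{align*}
(z,z')_Y&=(\bu,\bv)_1+(\bB,\bC)_3+(\be,\bg)_5,\qquad \|\pi\|_P^2=\|p\|_2^2+\|\bE\|_4^2,\\
\bm b(z,\pi')&=(\dv\bu,q)+(\be,\bF)_5-(\bB,k\curl\bF)_3,\\
\bm c(z,z')&=d(\bw,\bu,\bv)+(\be,\bv\times\bB^-)_5-(\bu\times\bB^-,\bg)_5,
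\end{align*}
and the auxiliary operator
\begin{equation}\label{eq:aux}
\langle\tA\tilde x,\tilde y\rangle=(z,z')_Y+\bm c(z,z')-\bm b(z',\pi)+\bm b(z,\pi').
\end{equation}
The data $(\bw,\bB^-)$ enter only through the skew-symmetric form $\bm c$, and they enter linearly. The row tested with $\bg$ is Ohm's law:
\begin{equation}\label{eq:ohm}
\langle\tA\tilde x,(0,\bg)\rangle=(\be-\bE-\bu\times\bB^-,\bg)_5 .
\end{equation}
Put $\iota x=(x,\bE+\bu\times\bB^-)$ and $\cR(x,\be)=x$. Comparing \eqref{eq:aux} with \eqref{eq:A}, we find
\begin{equation}\label{eq:embed}
\cR\iota=\cI,\qquad \tA\iota=\cR^*\cA .
\end{equation}
We weight the multipliers by $L^{-1}$, in the spirit of Bj\"orck's scaling of the augmented least squares system \cite{Bj}:
\[
\|\tilde x\|_{\tH}^2=\|z\|_Y^2+L^{-2}\|\pi\|_P^2,\qquad
\tH=\diag(\cH_1,L^{-2}\cH_2,\cH_3,L^{-2}\cH_4,\cH_5).
\]
With this weight, the condition number is linear in $L$.

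\begin{theorem}\label{thm:aux}
For all values of the parameters and all $\tilde x\in X_h\times\bm J_h$,
\[
\tfrac14\zeta^2\|\tilde x\|_{\tH}\le\|\tA\tilde x\|_{\tH^{-1}}\le2L\|\tilde x\|_{\tH}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:c}, we have $|\bm c(z,z')|\le C_\Omega\Lambda\|z\|_Y\|z'\|_Y$. Since $\bE\in\bm J_h$ and $\curl\bE\in\bV_h^d$,
\[
\sup_{z'}\frac{\bm b(z',\pi)^2}{\|z'\|_Y^2}
=\sup_{\bv}\frac{(\dv\bv,p)^2}{\|\bv\|_1^2}+\|\bE\|_5^2+\|k\curl\bE\|_3^2 .
\]
By \eqref{eq:b}, this lies between $\zeta^2\|\pi\|_P^2$ and $\|\pi\|_P^2$. The upper bound now follows from
\[
|\langle\tA\tilde x,\tilde y\rangle|\le L\|z\|_Y\|z'\|_Y+\|z'\|_Y\|\pi\|_P+\|z\|_Y\|\pi'\|_P
\le2L\|\tilde x\|_{\tH}\|\tilde y\|_{\tH}.
\]
For the lower bound, let $X=\|\tilde x\|_{\tH}$ and $R=\|\tA\tilde x\|_{\tH^{-1}}$. Testing with $\tilde y=\tilde x$ gives $\|z\|_Y^2\le RX$. Testing with $\pi'=0$ and arbitrary $z'$ gives $\zeta\|\pi\|_P\le L\|z\|_Y+R$. As $\zeta\le1\le L$,
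\[
\zeta^2X^2\le\|z\|_Y^2+(\|z\|_Y+R)^2\le3RX+2R^2 .
\]
If $R<\zeta^2X/4$, the right-hand side would be less than $\frac78\zeta^2X^2$, which is impossible.
\end{proof}

\section{Robust preconditioners}\label{sec:pc}

We now turn the two estimates into preconditioners, using the classification of \cite{LW}.

\subsection{Norm-equivalent preconditioner}

Suppose that a symmetric system with an SPD preconditioner has spectral condition number $\kappa$. Then $2m$ steps of MINRES multiply the residual, in the norm of the preconditioner, by at most $2\big((\kappa-1)/(\kappa+1)\big)^m$; see \cite{Gr}. For $\bw=\bm0$ we take
\[
\mathcal D=\diag(\cK^{-1},\cW^{-1},\cH_3^{-1}).
\]
Theorem \ref{thm:wp} gives $\kappa(\mathcal D\cA_s)\le\varphi^2<2.62$, so the factor is at most $2\cdot5^{-m/2}$ for all parameters. If $\cK^{-1}$ is replaced by an SPD operator between $c_1\cK^{-1}$ and $c_2\cK^{-1}$, with $0<c_1\le1\le c_2$, the bound becomes $\kappa\le\varphi^2c_2/c_1$.

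\subsection{FOV-equivalent preconditioners}

A preconditioner $\cM:X_h^*\to X_h$ has FOV constants $\gamma,\Gamma>0$ in the inner product of an SPD operator $\cN$ if
\begin{equation}\label{eq:fov}
(\cM\cA x,x)_{\cN}\ge\gamma\|x\|_{\cN}^2,\qquad\|\cM\cA x\|_{\cN}\le\Gamma\|x\|_{\cN},\qquad\forall x\in X_h .
\end{equation}
Expanding the square gives
\begin{equation}\label{eq:elman}
\|\cI-\gamma\Gamma^{-2}\cM\cA\|_{\cN}\le(1-\gamma^2/\Gamma^2)^{1/2}.
\end{equation}
Hence each step of GMRES in this inner product multiplies the norm of the preconditioned residual by at most this factor \cite{EES}.

\subsubsection{A block triangular preconditioner}
Let $\bw=\bm0$, and let $\cQ$ be an SPD approximation of $\cK^{-1}$. For $f=(f_\xi,f_p,f_B)$, we define $\ML f=(\hat\xi,\hat p,\hat\bB)$ by
\[
\hat\bB=\cH_3^{-1}f_B,\qquad
\hat\xi=\cQ\big(f_\xi+\cC^*f_B+\cB^*\cW^{-1}f_p\big),\qquad
\hat p=\cW^{-1}(f_p-\cB\hat\xi).
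\]
This is a forward substitution in the order $\bB,\xi,p$, applied to the augmented right-hand side.

\begin{theorem}\label{thm:tri}
Let $\bw=\bm0$ and $\|\cI-\cQ\cK\|_{\cK}\le\rho<1$. For every time step and all values of the parameters, $\ML$ satisfies \eqref{eq:fov} with $\cN=\diag(\cQ^{-1},\cW,\cH_3)$, $\gamma=(1-\rho)/12$ and $\Gamma=4$.
\end{theorem}

\begin{proof}
The use of $\cQ^{-1}$ in the inner product is taken from \cite[Theorem 4.4]{MHHX}. The hypothesis gives $(1-\rho)\cK^{-1}\le\cQ\le2\cK^{-1}$. By \eqref{eq:Ablock}, the components of $\ML\cA x$ are
\[
\hat\bB=\bB+\cC\xi,\qquad\hat\xi=\cQ(\cK\xi-\cB^*p),\qquad\hat p=\cW^{-1}\cB(\xi-\hat\xi).
\]
Put $a_1=\|\bB\|_3$, $a_2=\|\xi\|_{\cK}$ and $a_3=\|\cB^*p\|_{\cQ}$. Since $\|\cC\xi\|_3\le a_2$ and $\|\cK\xi\|_{\cQ}\le\sqrt2a_2$,
\begin{align*}
(\ML\cA x,x)_{\cN}&=a_1^2+a_2^2+a_3^2+(\cC\xi,\bB)_3-\langle\cB^*p,\cQ\cK\xi\rangle\\
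&\ge a_1^2+a_2^2+a_3^2-a_2(a_1+\sqrt2a_3)
\ge\Big(1-\frac{\sqrt3}2\Big)(a_1^2+a_2^2+a_3^2).
\end{align*}
Here $a_2^2\ge(1-\rho)\|\xi\|_{\cQ^{-1}}^2$, and $a_3^2\ge\frac23(1-\rho)\|p\|_{\cW}^2$ by Lemma \ref{lem:lift}. Since $1-\sqrt3/2>1/8$, we obtain $\gamma$.

For the upper bound, let $\|x\|_{\cN}=1$. We have $\|\cdot\|_{\cK}\le\sqrt2\|\cdot\|_{\cQ^{-1}}$, and $a_3\le\sqrt2\|p\|_{\cW}$ because $\cK\ge\cB^*\cW^{-1}\cB$. The operator $\cQ\cK$ is self-adjoint in the $\cQ^{-1}$ inner product, with spectrum in $[0,2]$. The Cauchy--Schwarz inequality therefore gives
\[
\|\hat\bB\|_3\le\sqrt3,\qquad\|\hat\xi\|_{\cQ^{-1}}\le\sqrt6,\qquad\|\xi-\hat\xi\|_{\cQ^{-1}}\le\sqrt3 .
\]
It follows that $\|\hat p\|_{\cW}\le\|\xi-\hat\xi\|_{\cK}\le\sqrt6$, and so $\|\ML\cA x\|_{\cN}^2\le15$.
\end{proof}

\subsubsection{A decoupled preconditioner}
Now let $\bw$ be arbitrary. As in \cite{MHHX}, we suppose that SPD solvers for the single-field operators are available, with
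\begin{equation}\label{eq:Qi}
c_1\cH_i^{-1}\le\cQ_i\le c_2\cH_i^{-1},\qquad i=1,2,4,\qquad 0<c_1\le1\le c_2 .
\end{equation}
They need not define convergent iterations. Natural candidates are a multigrid method suited to the grad-div term, Jacobi's method, and the preconditioner of \cite{HiX}. Set
\[
\tQ=\diag(\cQ_1,L^2\cQ_2,\cH_3^{-1},L^2\cQ_4,\cH_5^{-1}),\qquad
\cT=\tQ\tA,\qquad\cT^\dagger=\tQ\tA^*,\qquad\omega=2c_2L .
\]
With the Chebyshev polynomial $T_{2n+1}$, define polynomials $r_n$ and $\psi_n$, of degrees $n$ and $n-1$, by
\[
r_n(t^2)=\frac{(-1)^n\,\omega}{2n+1}\,\frac{T_{2n+1}(t/\omega)}{t},\qquad r_n(t)=1-t\psi_n(t).
\]
This is possible because $T_{2n+1}$ is odd and $T_{2n+1}'(0)=(-1)^n(2n+1)$. The polynomial $r_n$ is known from multigrid smoothing \cite{Lo}. It satisfies
\begin{equation}\label{eq:cheb}
|t\,r_n(t^2)|\le\frac{\omega}{2n+1},\qquad0\le t\le\omega .
\end{equation}
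Our preconditioner for the original system \eqref{eq:A} is
\begin{equation}\label{eq:Mn}
\cM_n=\cR\,\psi_n(\cT^\dagger\cT)\,\cT^\dagger\tQ\,\cR^* .
\end{equation}
One application takes $2n$ calls to $\tQ$ and $2n-1$ products with $\tA$ or $\tA^*$. We analyze it in the computable norm
\[
\|x\|_*^2=\|\iota x\|_{\tH}^2
=\|\bu\|_1^2+\|\bB\|_3^2+\|\bE+\bu\times\bB^-\|_5^2+L^{-2}\big(\|p\|_2^2+\|\bE\|_4^2\big).
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:Qi}, and let
\[
n\ge\frac{10\,c_2}{c_1\zeta^2}\,(1+C_\Omega\Lambda).
\]
For all $k$, $h$, $Re$, $Rm$, $s$, $\sigma_r$, $\mu_r$, and all data with $\|\bw\|_\infty\le\bar w$ and $\|\sqrt{\sigma_r}\bB^-\|_\infty\le\bar B$,
\[
\|\cI-\cM_n\cA\|_*\le\tfrac12 .
\]
In particular, \eqref{eq:fov} holds in this norm with $\gamma=1/2$ and $\Gamma=3/2$, and $m$ steps of GMRES multiply the norm of the preconditioned residual by at most $2^{-m}$.
\end{theorem}

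\begin{proof}
We have $c_1\tH^{-1}\le\tQ\le c_2\tH^{-1}$. In the $\tQ^{-1}$ inner product, $\cT^\dagger$ is the adjoint of $\cT$. By Theorem \ref{thm:aux},
\[
\|\cT\tilde x\|_{\tQ^{-1}}=\|\tA\tilde x\|_{\tQ}\le2L\sqrt{c_2}\,\|\tilde x\|_{\tH}\le\omega\|\tilde x\|_{\tQ^{-1}},
\]
so the singular values of $\cT$ lie in $[0,\omega]$.

Given $x\in X_h$, put $\tilde y=r_n(\cT^\dagger\cT)\iota x$. By \eqref{eq:embed}, $\tQ\cR^*\cA=\cT\iota$, and hence
\[
x-\cM_n\cA x=\cR\tilde y .
\]
The singular value decomposition of $\cT$ and \eqref{eq:cheb} give
\begin{equation}\label{eq:res}
\|\tA\tilde y\|_{\tH^{-1}}\le\frac{\|\cT\tilde y\|_{\tQ^{-1}}}{\sqrt{c_1}}
\le\frac{\omega\,\|\iota x\|_{\tQ^{-1}}}{\sqrt{c_1}\,(2n+1)}
\le\frac{c_2L}{c_1n}\|x\|_* .
\end{equation}
The vector $\tilde y=(\bv,q,\bC,\bF,\bg)$ need not satisfy Ohm's law. However, the only nonzero component of $\iota\cR\tilde y-\tilde y$ is $\bF+\bv\times\bB^--\bg\in\bm J_h$. By \eqref{eq:ohm}, its norm is at most $\|\tA\tilde y\|_{\tH^{-1}}$. Using Theorem \ref{thm:aux} and \eqref{eq:res}, we conclude that
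\[
\|\cR\tilde y\|_*\le\|\tilde y\|_{\tH}+\|\tA\tilde y\|_{\tH^{-1}}
\le\frac5{\zeta^2}\|\tA\tilde y\|_{\tH^{-1}}
\le\frac{5c_2L}{c_1\zeta^2n}\|x\|_*\le\frac12\|x\|_* .
\]
The FOV constants follow at once. The GMRES bound follows by comparison with the residual polynomial $(1-t)^m$.
\end{proof}

\begin{remark}
In the setting of \cite{MHHX}, where $\bw=\bm0$ and $k\le k_0$, we may take $\Lambda^2\le1/8$. Their velocity block then lies between $\cH_1$ and $\frac98\cH_1$, and their pressure block is $(k/\tau)\cH_2$. So their subproblem solvers satisfy \eqref{eq:Qi} after the pressure solver is rescaled. Theorem \ref{thm:main} then gives robustness at bounded cost, now including $Re$ and with no condition on $\rho$. For every $k$, we also have $\Lambda\le\sqrt{s\,Re}\,\bar B+Re\,\bar w$, the sum of a Hartmann number and a Reynolds number.
\end{remark}

\subsection{Preservation of the divergence-free condition}

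The argument of \cite[Theorem 4.1]{MHHX} carries over to all three preconditioners. In a time step, the magnetic component of $f$ is $\cH_3\bB^{\rm old}$, where $\bB^{\rm old}$ is the field at the previous time.

\begin{theorem}
Suppose that $\bB^{\rm old}$ and the magnetic component of the initial guess are divergence-free. Then so is the magnetic component of every iterate of MINRES with $\mathcal D$, and of GMRES with $\ML$ or $\cM_n$.
\end{theorem}

\begin{proof}
Call a vector solenoidal if its magnetic component is divergence-free. Call a functional solenoidal if its magnetic component is $\cH_3\bC$ with $\dv\bC=0$. The magnetic rows of $\cA$, $\cA_s$, $\tA$ and $\tA^*$ have the form $\pm\cH_3(\bB\pm k\curl\bE)$, so these operators preserve the property. The same is true of $\cR$ and $\cR^*$. It is also true of $\mathcal D$, $\ML$ and $\tQ$, whose magnetic rows apply $\cH_3^{-1}$ to the magnetic component. Hence the Krylov spaces consist of solenoidal vectors.
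\end{proof}

As in \cite{MHHX}, the factors $\cH_3$ and $\cH_3^{-1}$ cancel, so no system with $\cH_3$ has to be solved.

\section{Lower bounds}\label{sec:lower}

In this section $\sigma_r=\mu_r=1$, the meshes are shape-regular and quasi-uniform, and $\bV_h$ contains the piecewise linear fields in $H_0^1(\Omega)^3$. Let
\begin{align*}
\bV_h^0&=\{\bv\in\bV_h:(\dv\bv,q)=0\ \ \forall q\in Q_h\},\\
\cU_h&=\{(\bw,\bB^-)\in\bV_h^0\times\bV_h^d:\ \dv\bB^-=0,\ \|\bw\|_\infty\le\bar w,\ \|\bB^-\|_\infty\le\bar B\}.
\end{align*}
We call the elements of $\cU_h$ admissible data. The letters $c$ and $C$ denote positive constants that depend only on $\Omega$. The meaning of ``sufficiently small $h$'' may depend on all the parameters, but not on the preconditioner.

We use three standard approximation properties of a field $\bm\phi\in C_c^\infty(\Omega)^3$; see \cite{BBF}.
\begin{enumerate}
\item Its N\'ed\'elec interpolants converge to it in $H(\curl)$.
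\item If $\dv\bm\phi=0$, its Raviart--Thomas interpolants are divergence-free and converge uniformly.
\item If $\dv\bm\phi=0$, then \eqref{eq:infsup} provides $\bm\phi_h\in\bV_h^0$ with $\|\nabla(\bm\phi-\bm\phi_h)\|=O(h)$. Comparison with the linear interpolant and an inverse inequality give $\|\bm\phi-\bm\phi_h\|_\infty=O(h^{1/2})$.
\end{enumerate}

The test fields are as follows. Let $\bi_1,\bi_2,\bi_3$ be the coordinate vectors. Place the origin at the center of a ball $D\Subset\Omega$, and fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $D$. Let $\bm a$ be the positive multiple of $\curl(\chi x_2\bi_3)$ with $\|\bm a\|_\infty=1/2$. It is divergence-free and equals a positive constant times $\bi_1$ on $D$. Finally, fix a divergence-free $\bm\phi\in C_c^\infty(D)^3$ with $\phi_1\not\equiv0$. Compact support and $\dv\bm\phi=0$ imply $\partial_1\bm\phi\not\equiv\bm0$ and $\bm\phi\times\bm a\not\equiv\bm0$.

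\subsection{Block diagonal preconditioners}

For an SPD operator $\cN$ on $X_h$, let $\kappa_{\cN}(\cA)$ be the ratio of the maximum to the minimum of $\|\cA x\|_{\cN^{-1}}$ over $\|x\|_{\cN}=1$.

\begin{theorem}\label{thm:nodiag}
Fix $k,Re,Rm,s,\bar B>0$. For sufficiently small $h$ there is $(\bm0,\bB^-)\in\cU_h$ such that
\[
\kappa_{\cN}(\cA)\ge c\min\{\tau s\bar B^2,\ Rm/k\}
\]
for every SPD operator $\cN$ that is block diagonal with respect to $(\bu,p)$ and $(\bB,\bE)$. The blocks may depend on $\bB^-$ in any way. The same bound holds for $\cA_s$.
\end{theorem}

\begin{proof}
We use a sign change, as in \cite{FS}. Let $\cJ(\bu,p,\bB,\bE)=(\bu,p,-\bB,-\bE)$, which is an isometry for $\cN$. Put $\cA_+=\cA$ and $\cA_-=\cJ^*\cA\cJ$. The latter is the operator \eqref{eq:A} with $-\bB^-$ in place of $\bB^-$. Let $a_\pm$ be the symmetric bilinear forms with
\[
a_\pm(\eta,\eta)=\|\bv\|_1^2+\|\bF\pm\bv\times\bB^-\|_5^2+\|k\curl\bF\|_3^2,\qquad\eta=(\bv,\bF).
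\]
Let $\theta$ be the maximum of $a_-(\eta,\eta)/a_+(\eta,\eta)$ on $\bV_h^0\times\bV_h^c$, attained at $\xi=(\bu,\bE)$.

We claim that $\kappa_{\cN}(\cA)\ge\theta$, and may assume $\theta>1$. The functional $(a_--\theta a_+)(\xi,\cdot)$ vanishes on $\bV_h^0\times\bV_h^c$. It therefore equals $\eta\mapsto(1-\theta)(p,\dv\bv)$ for some $p\in Q_h$. For $x=(\bu,p,-k\curl\bE,\bE)$, formula \eqref{eq:A} gives
\[
\langle\cA_\pm x,y\rangle=a_\pm(\xi,\eta)-(p,\dv\bv).
\]
Thus $\cA_-x=\theta\cA_+x$, and $\|\cA\cJ x\|_{\cN^{-1}}=\theta\|\cA x\|_{\cN^{-1}}$. This proves the claim. It holds for $\cA_s$ as well, because the pressure and magnetic components of $\cA x$ and $\cA\cJ x$ vanish.

Now let $\bB^-$ interpolate $\bar B\bm a$, let $\bF$ interpolate $-\bar B\bm\phi\times\bm a$, and take $\eta=(\bm\phi_h,\bF)$. For small $h$ the data are admissible, and
\[
a_+(\eta,\eta)\le C\big(\tau^{-1}+ks\bar B^2/Rm\big),\qquad a_-(\eta,\eta)\ge cs\bar B^2 .
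\]
This gives the required bound on $\theta$.
\end{proof}

If $k\le Re$, then $\tau s\bar B^2\ge k/(16k_0)$. So an estimate in a product norm that is uniform in $Rm$, like that of \cite{MHHX}, requires a restriction of the order of \eqref{eq:k0}.

\subsection{Polynomial preconditioners}

We say that a preconditioner $\cM=\cM(\bw,\bB^-)$ has \emph{degree at most $m$} if its matrix entries are polynomials of degree at most $m$ in the coefficients of $(\bw,\bB^-)$. These polynomials may depend in any way on the mesh and on $k,Re,Rm,s,\bar B,\bar w$. The class contains every fixed linear procedure that combines $m$ products with the coupling terms in $\bm c$ with any number of data-independent operations, such as exact Stokes and Maxwell solves. With data-independent $\cQ_i$, the operator $\cM_n$ has degree at most $2n-1$.

\begin{theorem}\label{thm:lower}
Fix $k,Re,Rm,s>0$ and $\bar B,\bar w\ge0$, and let $h$ be sufficiently small. Let $\cM$ have degree at most $m$, let $r$ be a polynomial of degree at most $l$ with $r(0)=1$, and let $0<\varepsilon<1$. If $|r|\le\varepsilon$ on the spectrum of $\cM\cA$ for all admissible data, then
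\begin{equation}\label{eq:lower}
l\,(m+2)\ge c\,\Lambda\log(1/\varepsilon).
\end{equation}
In particular, if \eqref{eq:fov} holds for all admissible data, in inner products that may depend on the data, then $m+2\ge c\,\Lambda\gamma^2/(2\Gamma^2)$.
\end{theorem}

By Theorem \ref{thm:main}, the choices $\cM=\cM_n$, $r(t)=(1-t)^l$ and $l=\lceil\log_2(1/\varepsilon)\rceil$ attain \eqref{eq:lower} up to a constant factor when $\Lambda\ge1$ and $\varepsilon\le1/2$.

For the proof, let $Z=\{z:\bm b(z,\pi')=0\ \forall\pi'\}$, which does not depend on the data, and put
\[
\lambda(\bw,\bB^-)=\max_{z,z'\in Z\setminus\{0\}}\frac{|\bm c(z,z')|}{\|z\|_Y\|z'\|_Y}.
\]
We show that $\lambda$ can be of order $\Lambda$, and that $\cA$ becomes singular when the data are multiplied by $i/\lambda$. A growth estimate for polynomials then finishes the argument. Polynomial dependence on a parameter is used in a similar way for lower bounds in optimization by Arjevani and Shamir \cite{AS}.

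\begin{lemma}\label{lem:large}
For sufficiently small $h$ there are admissible data with $\lambda(\bw,\bB^-)\ge c\Lambda$.
\end{lemma}

\begin{proof}
It suffices to treat the two terms of $\Lambda$ separately.

\emph{Magnetic coupling.} Take $\bw=\bm0$. For large $N$, define
\[
\bB_N=\frac{\bar B}{2N}\curl\big(\chi\sin(Nx_1)\bi_2\big),\qquad
\bC_N=\frac1N\phi_1\sin(Nx_1)\bi_3 .
\]
Uniformly in $\Omega$, we have
\[
\bB_N=\tfrac12\bar B\big(\chi\cos(Nx_1)\bi_3+O(N^{-1})\big),\qquad
\curl\bC_N=-\phi_1\cos(Nx_1)\bi_2+O(N^{-1}).
\]
Let $\bB^-$ be the interpolant of $\bB_N$. It is admissible for large $N$ and then small $h$. With the $L^2$ projections $P^d$ onto $\bV_h^d$ and $P^J$ onto $\bm J_h$, put
\[
z=(\bm\phi_h,\bm0,\bm0),\qquad z'=(\bm0,\ Rm\,P^d\bC_N,\ P^J\curl\bC_N).
\]
Clearly $z\in Z$. Also $z'\in Z$, because $\bm b(z',\pi')=s(\curl\bC_N,\bF)-s(\bC_N,\curl\bF)=0$. Moreover,
\[
\bm c(z,z')=-s(\bm\phi_h\times\bB^-,\curl\bC_N),\qquad
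\|z'\|_Y^2\le s\|\curl\bC_N\|^2+\frac{s\,Rm}{k}\|\bC_N\|^2 .
\]
Let $h\to0$ and then $N\to\infty$. Since $\bm\phi\times\bi_3=(\phi_2,-\phi_1,0)$, the two right-hand sides tend to $-\frac14s\bar B\|\phi_1\|^2$ and $\frac12s\|\phi_1\|^2$. By \eqref{eq:tau}, $\|z\|_Y\le C\tau^{-1/2}$ for small $h$. For one large $N$ and all small $h$, we obtain $\lambda\ge c\sqrt{\tau s}\,\bar B$.

\emph{Convection.} Take $\bB^-=\bm0$ and $\bw=\bar w\,\bm a_h$, which is admissible for small $h$. Let $\delta=\sqrt{\tau/Re}<1$, and put $\bu(x)=\bm\phi(x/\delta)$ and $\bv(x)=(\partial_1\bm\phi)(x/\delta)$. Both fields are divergence-free and supported in $D$. Integration by parts gives
\[
d(\bar w\bm a,\bu,\bv)=\bar w\,|\bm a(0)|\,\delta^2\|\partial_1\bm\phi\|^2 .
\]
Since $k^{-1}\le\tau^{-1}=Re^{-1}\delta^{-2}$, both $\|\bu\|_1^2$ and $\|\bv\|_1^2$ are at most $C\delta^3/\tau$. Taking $z=(\bu_h,\bm0,\bm0)$ and $z'=(\bv_h,\bm0,\bm0)$, we obtain $\lambda\ge c\bar w\tau/\delta=c\sqrt{\tau Re}\,\bar w$ for small $h$.
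\end{proof}

\begin{lemma}\label{lem:singular}
Let $\lambda=\lambda(\bw,\bB^-)>0$, and let $\cA(t)$ be the quadratic matrix polynomial given by \eqref{eq:A} with data $(t\bw,t\bB^-)$. Then $\cA(i/\lambda)$ is singular.
\end{lemma}

\begin{proof}
Extend all forms bilinearly to the complexified spaces. The identity $(Sz,z')_Y=\bm c(z,z')$ defines a real skew-adjoint operator $S$ on $Z$ of norm $\lambda$. Hence $Sz=i\lambda z$ for some complex $z\ne0$.

For $t=i/\lambda$, the functional $(z,\cdot)_Y+t\,\bm c(z,\cdot)$ vanishes on $Z$, so it equals $\bm b(\cdot,\pi)$ for some $\pi$. The pair $(z,\pi)$ thus defines a nonzero null vector $(x,\be)$ of \eqref{eq:aux} with data $(t\bw,t\bB^-)$. By \eqref{eq:ohm}, $\be=\bE+t\,\bu\times\bB^-$. Therefore $x\ne0$, and $\cA(t)x=0$ by \eqref{eq:embed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume $\Lambda>0$. Take the data of Lemma \ref{lem:large}, and put
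\[
\cE(t)=r\big(\cM(t\bw,t\bB^-)\,\cA(t)\big).
\]
This is a matrix polynomial of degree at most $N=l(m+2)$. For $t\in[-1,1]$ the scaled data are admissible, so $|\tr\cE(t)^j|\le\varepsilon^j\dim X_h$ for every $j\ge0$.

Bernstein's lemma states that a complex polynomial $P$ of degree at most $K$ satisfies
\[
|P(ia)|\le\big(a+\sqrt{1+a^2}\big)^K\max_{[-1,1]}|P|\le e^{Ka}\max_{[-1,1]}|P|,\qquad a>0 .
\]
It follows from the maximum principle for $\nu^{-K}P\big((\nu+\nu^{-1})/2\big)$ on $|\nu|\ge1$. Applied to $P(t)=\tr\cE(t)^j$, it gives
\[
|\tr\cE(i/\lambda)^j|\le\big(\varepsilon e^{N/\lambda}\big)^j\dim X_h .
\]
Let $\mu_1,\mu_2,\dots$ be the eigenvalues of $\cE(i/\lambda)$, with multiplicity. The last bound shows that the power series
\[
\sum_{j\ge0}\nu^j\tr\cE(i/\lambda)^j=\sum_\ell\frac1{1-\mu_\ell\nu}
\]
has radius of convergence at least $(\varepsilon e^{N/\lambda})^{-1}$. By Lemma \ref{lem:singular} and $r(0)=1$, one of the $\mu_\ell$ equals $1$, so the radius is at most $1$. Hence $N\ge\lambda\log(1/\varepsilon)$, which is \eqref{eq:lower}.

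For the last assertion, \eqref{eq:elman} allows us to take $r(t)=1-\gamma t/\Gamma^2$ and $\varepsilon=\exp\big(-\gamma^2/(2\Gamma^2)\big)$.
\end{proof}

\section{Conclusions}

The structure-preserving MHD scheme admits preconditioners that are robust in every physical and discretization parameter, with no condition on the time step. The restriction in \cite{MHHX} is tied to norms that separate the fluid from the electromagnetic variables. For explicit convection, one SPD solve for $(\bu,\bE)$ per iteration removes it. With single-field solves only, and with implicit convection of any size, $O(1+\Lambda)$ products and solves per iteration suffice. This number of products is of optimal order among polynomial preconditioners.

Some questions remain. As in \cite{MHHX}, the quality of the subproblem solvers is a hypothesis, and we have not constructed a solver of linear complexity for the coupled block $\cK$. Theorem \ref{thm:lower} concerns estimates that hold uniformly over the data. It does not exclude gains from inverting data-dependent blocks, or from a Krylov method adapting to one particular spectrum. Newton's linearization is not covered, since its additional terms are not skew-symmetric. Finally, we report no numerical experiments, and the constant in Theorem \ref{thm:main} has not been optimized.

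\begin{thebibliography}{99}

\bibitem{AS} Y. Arjevani and O. Shamir, On the iteration complexity of oblivious first-order optimization algorithms, \emph{Proc. 33rd International Conference on Machine Learning}, 2016.

\bibitem{BO} M. Benzi and M. A. Olshanskii, An augmented Lagrangian-based approach to the Oseen problem, \emph{SIAM J. Sci. Comput.} 28 (2006).

\bibitem{Bj} \AA. Bj\"orck, Iterative refinement of linear least squares solutions I, \emph{BIT} 7 (1967).

\bibitem{BBF} D. Boffi, F. Brezzi and M. Fortin, \emph{Mixed Finite Element Methods and Applications}, Springer, 2013.

\bibitem{CG} H. Chen and C. Greif, GMRES convergence analysis for nonsymmetric saddle-point systems when the field of values contains the origin, arXiv:2505.07156.

\bibitem{EES} S. C. Eisenstat, H. C. Elman and M. H. Schultz, Variational iterative methods for nonsymmetric systems of linear equations, \emph{SIAM J. Numer. Anal.} 20 (1983).

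\bibitem{FS} G. E. Forsythe and E. G. Straus, On best conditioned matrices, \emph{Proc. Amer. Math. Soc.} 6 (1955).

\bibitem{Gr} A. Greenbaum, \emph{Iterative Methods for Solving Linear Systems}, SIAM, 1997.

\bibitem{HiX} R. Hiptmair and J. Xu, Nodal auxiliary space preconditioning in $H(\curl)$ and $H(\dv)$ spaces, \emph{SIAM J. Numer. Anal.} 45 (2007).

\bibitem{HMX} K. Hu, Y. Ma and J. Xu, Stable finite element methods preserving $\nabla\cdot\bB=0$ exactly for MHD models, \emph{Numer. Math.} 135 (2017).

\bibitem{HQS} K. Hu, W. Qiu and K. Shi, Convergence of a $\bB$-$\bE$ based finite element method for MHD models on Lipschitz domains, arXiv:1711.11330.

\bibitem{HuXu} K. Hu and J. Xu, Structure-preserving finite element methods for stationary MHD models, \emph{Math. Comp.} 88 (2019).

\bibitem{LFM} F. Laakmann, P. E. Farrell and L. Mitchell, An augmented Lagrangian preconditioner for the magnetohydrodynamics equations at high Reynolds and coupling numbers, \emph{SIAM J. Sci. Comput.} 44 (2022).

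\bibitem{LNZ} L. Li, M. Ni and W. Zheng, A charge-conservative finite element method for inductionless MHD equations. Part II: A robust solver, \emph{SIAM J. Sci. Comput.} 41 (2019).

\bibitem{LW} D. Loghin and A. J. Wathen, Analysis of preconditioners for saddle-point problems, \emph{SIAM J. Sci. Comput.} 25 (2004).

\bibitem{Lo} J. Lottes, Optimal polynomial smoothers for multigrid V-cycles, \emph{Numer. Linear Algebra Appl.} 30 (2023).

\bibitem{MHHX} Y. Ma, K. Hu, X. Hu and J. Xu, Robust preconditioners for incompressible MHD models, \emph{J. Comput. Phys.} 316 (2016). Theorem numbers refer to arXiv:1503.02553.

\bibitem{MW} K.-A. Mardal and R. Winther, Preconditioning discretizations of systems of partial differential equations, \emph{Numer. Linear Algebra Appl.} 18 (2011).

\bibitem{PSCEP} E. G. Phillips, J. N. Shadid, E. C. Cyr, H. C. Elman and R. P. Pawlowski, Block preconditioners for stable mixed nodal and edge finite element representations of incompressible resistive MHD, \emph{SIAM J. Sci. Comput.} 38 (2016).

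\bibitem{SLZ} B. Song, L. Li and J. Zhang, Robust augmented block preconditioning for two-phase incompressible inductionless MHD, arXiv:2610.33385.

\bibitem{WGS} M. Wathen, C. Greif and D. Sch\"otzau, Preconditioners for mixed finite element discretizations of incompressible MHD equations, \emph{SIAM J. Sci. Comput.} 39 (2017).

\bibitem{ZC} G.-D. Zhang and C. Chen, Uniformly robust preconditioners for incompressible MHD system, \emph{J. Comput. Appl. Math.} 379 (2020).

\bibitem{Zu} W. Zulehner, Nonstandard norms and robust estimates for saddle point problems, \emph{SIAM J. Matrix Anal. Appl.} 32 (2011).

\end{thebibliography}

\end{document}
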